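\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}[2]{\tfrac{#1}{#2}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Vef}{\mathrm{VA}(e,f)}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Two Virasoro frames and the uniqueness of the 3A-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In this article we give a short proof of a theorem of Sakuma and Yamauchi:
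in a VOA of moonshine type, two conformal vectors of central charge $1/2$
with inner product $13/2^{10}$, whose Miyamoto involutions generate $S_3$,
always generate the same complex VOA.
Miyamoto had left four candidates for it.
We exclude three of them by counting the dimensions of four weight spaces
with respect to two different Virasoro frames.
We then show that the fourth has a unique simple VOA structure by normalizing
five highest weight vectors.
Neither step uses a Gram determinant, a table of fusion rules or a quantum
dimension.
\end{abstract}

\section{Introduction}

A conformal vector $e$ which generates the Virasoro vertex operator algebra
(VOA) $L(\fr12,0)$ is called an Ising vector.
Miyamoto \cite{M1} attached to it an automorphism $\tau_e$, and in the
moonshine VOA these automorphisms are the 2A-involutions of the Monster.
In \cite{M3} he considered the subalgebra $\Vef$ generated by two Ising
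vectors of a VOA of moonshine type such that $\la\tau_e,\tau_f\ra\simeq S_3$.
The case corresponding to the class 3A of the Monster is
$\la e,f\ra=13/2^{10}$.
Write $[h,k]$ for $L(\fr45,h)\otimes L(\fr67,k)$.
Miyamoto proved that in this case $\C\Vef$ is an extension of $[0,0]$ of one
of the following shapes:
\[
\begin{array}{ll}
(1) & [0,0]\oplus[3,0]\oplus[\fr23,\fr43]^{\oplus2},\\[1.5mm]
(2) & [0,0]\oplus[0,5]\oplus[\fr23,\fr43]^{\oplus2},\\[1.5mm]
(3) & [0,0]\oplus[3,5]\oplus[\fr23,\fr43]^{\oplus2},\\[1.5mm]
(4) & [0,0]\oplus[3,0]\oplus[0,5]\oplus[3,5]\oplus[\fr23,\fr43]^{\oplus2}.
\end{array}
\]
Sakuma and Yamauchi \cite{SY} constructed a VOA $U$ of shape (4), now called
the 3A-algebra.
Their main theorem says that (1)--(3) never occur and that $\C\Vef\simeq U$.
To exclude (1)--(3) they evaluate Gram determinants of sizes $3$ and $12$.
To identify $\C\Vef$ with $U$ they use the irreducible modules and fusion
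rules of $L(\fr45,0)\oplus L(\fr45,3)$ and $L(\fr67,0)\oplus L(\fr67,5)$,
together with the theory of simple current extensions.
Later papers on other pairs of Ising vectors and on related algebras quote
\cite{SY} for the 3A case.
Their own tools are Gram matrices and quantum dimensions \cite{JZ} \cite{Z},
and braiding matrices \cite{DZ} \cite{GZ}.
Quantum dimensions could also be used against (1)--(3), but this route rests
on modular invariance and orbifold theory \cite{DJX}.

In this paper, we prove the theorem by linear algebra.
The Virasoro vector of $\Vef$ splits in a second way into conformal vectors of
central charges $4/5$ and $6/7$.
Computing the dimensions in weights $2,3,4,5$ from both splittings gives four
linear equations, which force both $[3,0]$ and $[0,5]$ to occur
(Proposition \ref{count}).
This leaves only (4).
Next we show directly that there is at most one simple VOA of shape (4)
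(Theorem \ref{rigid}); no grading is assumed.
We check that $U$ is such a VOA, and that it is generated by a pair of Ising
vectors of the required kind (Section 4).
The theorem of Sakuma and Yamauchi (Theorem \ref{main}) and the embedding of
$U$ into the moonshine VOA follow.
Like \cite{SY}, we start from Miyamoto's theorem.
The other inputs to Theorem \ref{main} are the standard facts in Section 2,
and no result proved in \cite{SY} is used.
The further results of \cite{SY}, such as the classification of $U$-modules,
are not treated here.

The second splitting is itself known.
It appears in the list of conformal vectors of $U$ in \cite{SY}.
H\"ohn, Lam and Yamauchi \cite{HLY} used the highest weight $13/8$ which it
produces in $U$, and Lam and Yamauchi \cite{LY} studied such pairs of
splittings by means of the $N=1$ super Virasoro algebra.
What appears to be new is the dimension count and the direct proof of
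Theorem \ref{rigid}.
The ground field is $\C$, except for the real VOAs of Section 5.

\section{Preliminaries}

\subsection{The unitary Virasoro VOAs}

For $m\geq1$, $1\leq r\leq m+1$ and $1\leq s\leq m+2$, put
\[
  c_m=1-\frac{6}{(m+2)(m+3)},\qquad
  h^{(m)}_{r,s}=\frac{(r(m+3)-s(m+2))^2-1}{4(m+2)(m+3)}.
\]
Then $h^{(m)}_{r,s}=h^{(m)}_{m+2-r,m+3-s}\geq 0$, and this number is zero only
for $(r,s)=(1,1)$ and $(m+1,m+2)$.
The VOA $L(c_m,0)$ is rational, with irreducible modules
$L(c_m,h^{(m)}_{r,s})$ \cite{W}.
Consequently $R:=[0,0]$ is rational, with irreducible modules
$[h^{(3)}_{r,s},h^{(4)}_{r',s'}]$ \cite{DMZ}.
The module $L(c_m,h^{(m)}_{r,s})$ is the quotient of the Verma module by the
submodule generated by two singular vectors, of levels $rs$ and
$(m+2-r)(m+3-s)$ \cite{FF}.

\begin{lem}\label{table}
The irreducible $R$-modules with integral weights are $[0,0]$, $[3,5]$ and the
five modules below.
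The table gives the dimensions of their subspaces of weights $2,3,4,5$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & 2&3&4&5\\ \hline
{[\fr23,\fr43]}     &1&2&5&8\\
{[\fr{13}8,\fr38]}  &1&2&4&8\\
{[3,0]}             &0&1&1&3\\
{[\fr18,\fr{23}8]}  &0&1&2&4\\
{[0,5]}             &0&0&0&1
\end{array}
\]
\end{lem}

\pf
If $[h,k]$ has integral weights, then $5$ does not divide the denominator of
$h$ and $7$ does not divide that of $k$.
Hence $h=h^{(3)}_{1,s}$ and $k=h^{(4)}_{r,1}$ with $1\leq r,s\leq5$.
In order, these numbers are
\begin{equation}\label{weights}
  h^{(3)}_{1,s}=0,\ \fr18,\ \fr23,\ \fr{13}8,\ 3,\qquad
  h^{(4)}_{r,1}=0,\ \fr38,\ \fr43,\ \fr{23}8,\ 5,
\end{equation}
and exactly seven pairs have an integral sum.
The singular vectors of levels $4(6-s)$ and $6(6-r)$ play no role below level
$4$.
So the dimensions of the levels $0,1,2,3$ of $[h,k]$ are the first four
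coefficients of
\[
  (1-q^s)(1-q^r)\prod_{n\geq1}(1-q^n)^{-2}
  =(1-q^s)(1-q^r)(1+2q+5q^2+10q^3+\cdots).
\]
The rows of the table are the cases $(s,r)=(3,3),(4,2),(5,1),(2,4),(1,5)$.
\qed

\subsection{The coset construction}

Let $\mL(m,n)$, $0\leq n\leq m$, be the irreducible
$\widehat{\mathfrak{sl}}_2$-module of level $m$ whose top has dimension $n+1$.
The Virasoro vector of the VOA $\mL(m,0)$ is the Sugawara vector
$\frac1{2(m+2)}\sum_x x_{(-1)}x$, where $x$ runs over an orthonormal basis of
$\mathfrak{sl}_2$.
Subtract the Sugawara vector of the diagonal $\widehat{\mathfrak{sl}}_2$ from
the Virasoro vector of $\mL(m,0)\otimes\mL(1,0)$.
The result commutes with the diagonal $\widehat{\mathfrak{sl}}_2$ and generates
$L(c_m,0)$, and by \cite{GKO}, for $\epsilon=0,1$,
\begin{equation}\label{GKO}
  \mL(m,n)\otimes\mL(1,\epsilon)=
  \bigoplus_{\substack{0\leq n'\leq m+1\\ n'\equiv n+\epsilon\ (2)}}
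  L(c_m,h^{(m)}_{n+1,n'+1})\otimes\mL(m+1,n').
\end{equation}

\subsection{Invariant forms and frames}

A VOA $X=\bigoplus_{n\geq0}X_n$ is of \emph{OZ-type} if $X_0$ is spanned by
$\vac$ and $X_1=0$.
It then has a unique invariant bilinear form with $\la\vac,\vac\ra=1$, and this
form is symmetric \cite{Li}.
Every proper ideal is orthogonal to $\vac$ and so lies in the radical.
Thus $X$ is simple if and only if the form is non-degenerate.
For $a\in X_k$ with $L(1)a=0$, in particular for every $a\in X_2$, invariance
reads
\begin{equation}\label{adj}
  \la a_{(n)}x,y\ra=(-1)^k\la x,a_{(2k-2-n)}y\ra .
\end{equation}
In a simple VOA we have, by \cite[Proposition 11.9]{DL},
\begin{equation}\label{nonzero}
  Y(a,z)b\neq0\quad\text{whenever } a\neq0 \text{ and } b\neq0 .
\end{equation}
For subspaces $A$ and $B$, we write $A\cdot B$ for the span of all $a_{(n)}b$
with $a\in A$, $b\in B$ and $n\in\Z$.

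Let $X$ be of OZ-type with Virasoro vector $\w$.
A vector $u\in X_2$ with $u_{(1)}u=2u$ is a conformal vector of central charge
$2\la u,u\ra=2\la u,\w\ra$, and $\w-u$ is a conformal vector commuting with $u$
(see \cite{FZ} \cite{M1}).
For an Ising vector $e$, the automorphism $\tau_e$ is $-1$ on the eigenspaces
of $e_{(1)}$ with eigenvalues in $\fr1{16}+\Z$, and $1$ on the other
eigenspaces \cite{M1}.

\begin{df}
A \emph{frame} of $X$ is a pair of commuting conformal vectors with sum $\w$
which generate $L(\fr45,0)$ and $L(\fr67,0)$, respectively.
\end{df}

A frame generates a copy of $R$.
Over it, $X$ is a direct sum of copies of the seven modules of
Lemma \ref{table}, and $[0,0]$ occurs exactly once.
By \eqref{adj}, the pairing between two irreducible $R$-submodules of $X$ is
determined by the pairing of their highest weight vectors.
In particular, non-isomorphic ones are orthogonal.

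\section{Extensions of $L(\frac45,0)\otimes L(\frac67,0)$}

In this section we prove the two statements on which the main theorem rests.

\subsection{Comparison of two frames}

\begin{prop}\label{count}
Let $X$ be a VOA of OZ-type with two frames.
Suppose that $[\fr{13}8,\fr38]$ occurs in $X$ for the second frame but not for
the first.
Then both $[3,0]$ and $[0,5]$ occur in $X$ for the first frame.
\end{prop}

\pf
For the module in the $i$-th row of Lemma \ref{table}, let $d_i$ be its
multiplicity for the first frame minus its multiplicity for the second.
The module $[0,0]$ occurs once for each frame, and $[3,5]$ begins in weight $8$.
Since $\dim X_2,\dots,\dim X_5$ do not depend on the frame,
\begin{align*}
  d_1+d_2&=0,\\
  2d_1+2d_2+d_3+d_4&=0,\\
  5d_1+4d_2+d_3+2d_4&=0,\\
  8d_1+8d_2+3d_3+4d_4+d_5&=0.
\end{align*}
These give in turn $d_2=-d_1$, $d_4=-d_3$, $d_3=d_1$ and $d_5=d_3$.
Hence $d_3=d_5=-d_2>0$.
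\qed

\subsection{Structures}

Let $M^1,M^2,M^3$ be irreducible $R$-modules with chosen highest weight vectors
$u^1,u^2,u^3$, and let $I$ be an intertwining operator of type
$M^1\times M^2\to M^3$.
The component of $I(u^1,z)u^2$ along $u^3$ is a scalar times a power of $z$.
We call this scalar the \emph{top coefficient} of $I$.
The next lemma is a standard argument going back to \cite{BPZ}.

\begin{lem}\label{top}
The operator $I$ is determined by its top coefficient.
\end{lem}

\pf
Suppose that the top coefficient is zero, and put $\Phi=I(u^1,z)$.
Let $L_n$ be the Virasoro operators of either tensor factor of $R$, with
$L_0u^1=hu^1$.
The commutator formula says
$[L_n,\Phi]=z^{n+1}I(L_{-1}u^1,z)+(n+1)hz^n\Phi$, so that
\[
  [L_n,\Phi]=z^n([L_0,\Phi]+nh\Phi).
\]
With this relation, a creation operator in a matrix coefficient of $\Phi$ can
be moved to the other side, which lowers the total level.
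By induction $\Phi=0$.
As $u^1$ generates $M^1$, the iterate formula gives $I=0$.
\qed

\medskip
Now let $X$ be a simple VOA with a frame $(\w^3,\w^4)$ for which
\begin{equation}\label{shape}
  X=X^0\oplus B,\qquad
  X^0=[0,0]\oplus[3,0]\oplus[0,5]\oplus[3,5],\qquad
  B=[\fr23,\fr43]^{\oplus2}.
\end{equation}
Let $a^3,a^5,a^8$ be highest weight vectors of $[3,0],[0,5],[3,5]$.
The form is non-degenerate on the plane $E=B\cap X_2$ of highest weight vectors
of $B$.
So $E$ has a basis $v^+,v^-$ with
\[
  \la v^+,v^+\ra=\la v^-,v^-\ra=0,\qquad \la v^+,v^-\ra=1 .
\]
Let $X^\pm$ be the $R$-submodule generated by $v^\pm$.
Then $B=X^+\oplus X^-$, and each $X^\pm$ is totally isotropic.
Lemma \ref{top} applies to every component of $Y$ with respect to the resulting
six irreducible summands of $X$.

The grading below is an instance of the $\Z_3$-symmetry of \cite{M2}.
Here it can be seen without fusion rules.

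\begin{lem}\label{grading}
The decomposition $X=X^0\oplus X^+\oplus X^-$ is a $\Z_3$-grading of the VOA
$X$, with $X^\pm$ in degree $\pm1$.
\end{lem}

\pf
We first treat the products with $X^0$.
The modes of $a^3$ commute with those of $\w^4$, so they preserve the isotypic
components for $\w^4$.
These are $[0,0]\oplus[3,0]$, $[0,5]\oplus[3,5]$ and $B$.
Likewise the modes of $a^5$ preserve $[0,0]\oplus[0,5]$, $[3,0]\oplus[3,5]$ and
$B$.
By skew-symmetry, the non-zero series $Y(a^3,z)a^5$ therefore has its
coefficients in $[3,5]$.
Hence $X^0$ is the subalgebra generated by $R$, $a^3$ and $a^5$.

By \eqref{adj}, the operators $a^3_{(2)}$ and $a^5_{(4)}$ are skew-adjoint on
$E$.
So each has $v^+$ and $v^-$ as eigenvectors, with opposite eigenvalues.
By Lemma \ref{top}, all modes of $a^3$ and $a^5$ preserve $X^+$ and $X^-$.
Thus $X^0\cdot X^\pm\subset X^\pm$, and $X^\pm\cdot X^0\subset X^\pm$ by
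skew-symmetry.
It follows that
$\la v^\pm_{(n)}v^\pm,a\ra=\la v^\pm,v^\pm_{(2-n)}a\ra=0$ for $a\in X^0$.
By Lemma \ref{top} again, $X^\pm\cdot X^\pm\subset B$.

Now identify $X^+$ and $X^-$ with one $R$-module $P$, so that $v^+$ and $v^-$
become the same vector $v$.
We have $a^3_{(2)}v^\pm=\pm\lambda v^\pm$ for some $\lambda$.
By Lemma \ref{top}, there are operators $W_n$ on $P$ such that $a^3_{(n)}$ acts
on $X^\pm$ as $\pm W_n$.
That lemma and \eqref{nonzero} also show that $\lambda\neq0$.
The components of $Y$ of types
\[
  X^+\times X^+\to X^+\qquad\text{and}\qquad X^+\times X^-\to X^-
\]
have top coefficients $\la v^+_{(1)}v^+,v^-\ra$ and $\la v^+,v^+_{(1)}v^-\ra$.
These are equal by \eqref{adj}.
So the two components are one and the same operator $I$ of type
$P\times P\to P$.
Restrict the commutator formula for $[a^3_{(n)},Y(v^+,z)]$ to $X^\pm$ and
project it to $X^\pm$.
For $n\geq0$ and for both signs, we get
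\[
  \pm[W_n,I(v,z)]=\sum_{i=0}^n\binom ni z^{n-i}I(W_iv,z).
\]
The right side does not depend on the sign, so it is zero.
Taking $n=0,1,2$ in turn gives $I(W_nv,z)=0$.
Since $W_2v=\lambda v$, we conclude that $I=0$.

The same argument applies with $+$ and $-$ interchanged.
Together with skew-symmetry, this gives $X^\pm\cdot X^\pm\subset X^\mp$ and
$X^\pm\cdot X^\mp\subset X^0$.
\qed

\medskip
As in the usual treatment of simple current extensions \cite{DM}, uniqueness is
now proved by rescaling the summands.
We normalize them by their action on $v^+$, so that no cocycle appears.

\begin{thm}\label{rigid}
Any two simple VOAs with a frame and a decomposition \eqref{shape} are
isomorphic.
\end{thm}

\pf
Let $X$ be such a VOA.
By Lemmas \ref{top} and \ref{grading} and by \eqref{nonzero}, we have
$v^+_{(1)}v^+=\kappa v^-$ with $\kappa\neq0$, and $a^k_{(k-1)}v^+$ is a non-zero
multiple of $v^+$ for $k=3,5,8$.
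Replace $v^\pm$ by $t^{\pm1}v^\pm$, where $t^3\kappa=1$, and rescale the $a^k$.
Then
\begin{equation}\label{normal}
  \la v^+,v^-\ra=1,\qquad v^+_{(1)}v^+=v^-,\qquad
  a^k_{(k-1)}v^+=v^+\quad(k=3,5,8).
\end{equation}
Normalize the second VOA in the same way, and identify it with $X$ as an
$R$-module by matching $\vac$, $a^3$, $a^5$, $a^8$, $v^+$ and $v^-$.
We obtain two vertex operator maps $Y$ and $Y'$ on $X$, with the same action of
$R$ and the same $\Z_3$-grading.
We show that $Y=Y'$.

By \eqref{normal} and Lemma \ref{top}, they agree on $X^0\times X^+$ and on
$X^+\times X^+$.
For $a,b\in X^0$, the iterate formula expresses the action of $a_{(n)}b$ on
$X^+$ through the actions of $a$ and $b$.
So the difference of the two products $a_{(n)}b$ acts as zero on $X^+$, and it
vanishes by \eqref{nonzero}.
Thus $Y=Y'$ on $X^0\times X^0$, and hence the two invariant forms agree on
$X^0$.
They agree on $B$ as well, because they agree on $E$.

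The operators $Y(v^+,z)$ and $Y'(v^+,z)$ agree on $X^+$, and by skew-symmetry
on $X^0$.
They also agree on $X^-$, since $v^+_{(n)}\colon X^-\to X^0$ is the adjoint of
$v^+_{(2-n)}\colon X^0\to X^+$.
By the iterate formula, the vectors $x$ with $Y(x,z)=Y'(x,z)$ form a
subalgebra.
It contains $R$, $v^+$ and $v^-=v^+_{(1)}v^+$, and so it contains $B$.
Hence $Y=Y'$ on $B\times X$, and by skew-symmetry on $X\times B$.
As they agree on $X^0\times X^0$, we have $Y=Y'$.
\qed

\section{The vertex operator algebra $U$}

\subsection{Construction}

We recall the definition of $U$ from \cite{SY}.
Let $\alpha^1,\dots,\alpha^5$ be orthogonal vectors of squared length $2$, and
let $L$ be the even lattice spanned by them and
$\fr12(\alpha^1+\alpha^2+\alpha^3+\alpha^4)$.
Its lattice VOA is
\[
  V_L=\mL(1,0)^{\otimes5}\ \oplus\ \mL(1,1)^{\otimes4}\otimes\mL(1,0).
\]
Let $\nu^j$ be the Virasoro vector of the $j$-th factor of
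$\mL(1,0)^{\otimes5}$, and $\Omega^j$ the Sugawara vector of the diagonal
$\widehat{\mathfrak{sl}}_2$ in the first $j$ factors.
Put $\w^j=\Omega^j+\nu^{j+1}-\Omega^{j+1}$ for $1\leq j\leq4$, and
\[
  U=\{x\in V_L\mid \w^1_{(1)}x=\w^2_{(1)}x=\Omega^5_{(1)}x=0\}.
\]
This is the commutant of $\w^1+\w^2+\Omega^5$, so it is a VOA with Virasoro
vector $\w=\w^3+\w^4$ \cite{FZ}.

\begin{lem}\label{U}
The VOA $U$ is simple, and it has the decomposition \eqref{shape} for the frame
$(\w^3,\w^4)$.
\end{lem}

\pf
Applying \eqref{GKO} four times gives
\[
  V_L=\bigoplus\ \Bigl(\bigotimes_{m=1}^4
  L(c_m,h^{(m)}_{n_m+1,n_{m+1}+1})\Bigr)\otimes\mL(5,n_5).
\]
The sum is over the sequences $(n_1,\dots,n_5)$ with $0\leq n_j\leq j$ which are
congruent to $(0,0,0,0,0)$ or $(1,0,1,0,0)$ modulo $2$.
A summand contributes to $U$ exactly when its first, second and last factors are
vacuum modules.
This happens for the sequences $(0,0,0,n,0)$ and $(1,2,3,n,0)$ with $n=0,2,4$.
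By \eqref{weights}, the first three contribute $[0,0]$, $[\fr23,\fr43]$,
$[3,5]$.
Since $h^{(3)}_{4,n+1}=h^{(3)}_{1,5-n}$, the other three contribute $[3,0]$,
$[\fr23,\fr43]$, $[0,5]$.

The invariant form of $V_L$ is non-degenerate, and $U$ is a joint eigenspace of
three commuting, semisimple, self-adjoint operators.
So the form restricts to a non-degenerate invariant form on $U$, and $U$ is
simple.
\qed

\subsection{Conformal vectors}

The following statement is not needed for Theorem \ref{main}.
It shows, without using the moonshine VOA, that $U$ is itself generated by a
pair of the kind studied by Miyamoto.
The vector $e$ is the one chosen in \cite{SY}.

\begin{prop}\label{pair}
The VOA $U$ is generated by two Ising vectors $e$ and $f$ such that
$\la e,f\ra=13/2^{10}$ and $\la\tau_e,\tau_f\ra\simeq S_3$.
\end{prop}

\pf
Let $U=U^0\oplus U^+\oplus U^-$ be the grading of Lemma \ref{grading}, and let
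$\theta$ be the automorphism which is $1$ on $U^0$ and $\exp(\pm2\pi i/3)$ on
$U^\pm$.
If $a\in U^0$ is orthogonal to $U^+\cdot U^-$, then $Y(v^+,z)a=0$ by
\eqref{adj}, so $a=0$.
Hence $U^+\cdot U^-=U^0$, and $U_2$ generates $U$.

Let $e$ be the Ising vector obtained by applying Section 2.2, with $m=1$, to the
last two factors of $\mL(1,0)^{\otimes5}$.
It commutes with the first three factors and with the diagonal
$\widehat{\mathfrak{sl}}_2$ of the last two, so $e\in U$.
By symmetry $\la e,\nu^4\ra=\la e,\nu^5\ra=\fr18$.
By the Sugawara formula, $\w^3-\fr12\nu^4$ is a sum of terms of positive weight
in the first three factors, and these are orthogonal to $e$.
Thus $\la e,\w^3\ra=\fr1{16}$ and $\la e,\w^4\ra=\fr3{16}$.
Write $e=e^0+e^++e^-$ according to the grading.
Then
\[
  e^0=\fr5{32}\w^3+\fr7{16}\w^4,\qquad
  \la e^0,e^0\ra=\fr{47}{512},\qquad
  \la e^+,e^-\ra=\fr12\bigl(\fr14-\fr{47}{512}\bigr)=\fr{81}{1024}.
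\]
So $f=\theta e$ satisfies
$\la e,f\ra=\la e^0,e^0\ra-\la e^+,e^-\ra=13/2^{10}$.

We have $e^0_{(1)}e^\pm=\fr{11}{16}e^\pm$, so $e_{(1)}e=2e$ gives
$e^\pm_{(1)}e^\pm=\fr58e^\mp$.
Hence $e_{(1)}$ has eigenvalues $\fr1{16}$, $2$, $0$ on $e^+-e^-$, $e$, $\w-e$.
Its trace on the four-dimensional space $U_2$ is that of $e^0_{(1)}$, namely
$\fr{41}{16}$, so the last eigenvalue is $\fr12$.
Thus $\tau_e$ acts on $U_2$ as the reflection in $e^+-e^-$: it fixes $\w^3$ and
$\w^4$ and interchanges $e^+$ and $e^-$.
It follows that $\tau_e\theta\tau_e=\theta^{-1}$ on $U_2$, and hence on $U$.
Since $\tau_f=\theta\tau_e\theta^{-1}$, we get $\la\tau_e,\tau_f\ra\simeq S_3$.

The subalgebra generated by $e$ and $f$ is stable under $e_{(1)}$, hence under
$\tau_e$.
So it contains $\tau_ef=\theta^{-1}e$, and therefore $e^0$, $e^+$, $e^-$ and
$e^0_{(1)}e^0$.
These four vectors span $U_2$.
\qed

\section{Application to VOAs of moonshine type}

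\subsection{Uniqueness theorem}

\begin{df}
A real VOA is of \emph{moonshine type} if it is of OZ-type and its invariant
form with $\la\vac,\vac\ra=1$ is positive definite.
\end{df}

A sub VOA $W$ of such a VOA, with its own Virasoro vector, is again of moonshine
type.
So its complexification $\C W$ is simple.
In particular, a real conformal vector of central charge $c$ generates $L(c,0)$.

We state Miyamoto's result in the notation of \cite{SY}.

\begin{thm}[\cite{M3}]\label{M3}
Let $e$ and $f$ be Ising vectors of a VOA of moonshine type with
$\la\tau_e,\tau_f\ra\simeq S_3$ and $\la e,f\ra=13/2^{10}$.
Then $\Vef$ is a VOA, and its weight two subspace has an orthogonal basis
$\w^3,\w^4,v^0,v^1$ such that $(\w^3,\w^4)$ is a frame and
\begin{equation}\label{griess}
\begin{gathered}
  \w^3_{(1)}v^i=\fr23v^i,\qquad \w^4_{(1)}v^i=\fr43v^i\qquad(i=0,1),\\
  v^0_{(1)}v^0=\fr56\w^3+\fr{14}9\w^4-\fr{10}9v^0,\qquad
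  v^0_{(1)}v^1=\fr{10}9v^1 .
\end{gathered}
\end{equation}
For this frame, $\C\Vef$ has one of the shapes {\rm(1)--(4)} of the
Introduction.
\end{thm}

One may take $v^0=\fr5{18}\w^3+\fr79\w^4-\fr{16}9e$ and $v^1=f-\tau_ef$.
The second line of \eqref{griess} then restates $e_{(1)}e=2e$ and
$e_{(1)}v^1=\fr1{16}v^1$.

\begin{thm}[Sakuma--Yamauchi]\label{main}
Under the assumptions of Theorem \ref{M3}, the shapes {\rm(1)--(3)} do not
occur, and $\C\Vef$ is isomorphic to $U$ as a VOA.
\end{thm}

\pf
Put $\w=\w^3+\w^4$ and
\[
  \eta=\fr1{16}\w^3+\fr78\w^4+\fr38v^0 .
\]
By \eqref{griess},
\begin{align*}
  \eta_{(1)}\eta
  &=\bigl(\fr1{128}+\fr{15}{128}\bigr)\w^3
   +\bigl(\fr{49}{32}+\fr7{32}\bigr)\w^4
   +\bigl(\fr{29}{32}-\fr5{32}\bigr)v^0=2\eta,\\
  2\la\eta,\w\ra&=\fr1{16}\cdot\fr45+\fr78\cdot\fr67=\fr45,\\
  \eta_{(1)}v^1&=\bigl(\fr1{24}+\fr76+\fr5{12}\bigr)v^1=\fr{13}8v^1 .
\end{align*}
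As $\eta$ is real, the first two lines show that $(\eta,\w-\eta)$ is a frame of
$\C\Vef$.
The third line and Lemma \ref{table} show that $[\fr{13}8,\fr38]$ occurs for
this frame.
It occurs in none of (1)--(4).
By Proposition \ref{count}, both $[3,0]$ and $[0,5]$ occur for the frame
$(\w^3,\w^4)$, so the shape is (4).
Since $\C\Vef$ is simple, Theorem \ref{rigid} and Lemma \ref{U} give
$\C\Vef\simeq U$.
\qed

\begin{rem}
In \cite{M3} and \cite{SY}, shape (4) is written in two versions, which differ
by signs in the action of $X^0$ on the two copies of $[\fr23,\fr43]$.
Theorem \ref{rigid} uses only the $R$-module structure, so it covers both.
\end{rem}

\subsection{The moonshine VOA}

The real moonshine VOA $V^\natural_\R$ is of moonshine type \cite{FLM}.
By \cite{C} and \cite{M1}, two 2A-involutions of the Monster with product in the
class 3A have the form $\tau_e$, $\tau_f$, where $e$ and $f$ are Ising vectors
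of $V^\natural_\R$ with $\la e,f\ra=13/2^{10}$.
Theorem \ref{main} therefore recovers the embedding found in \cite{SY}.

\begin{cor}
Every such pair generates a copy of $U$ in $\C V^\natural_\R$.
In particular, $L(\fr45,0)\oplus L(\fr45,3)$ and $L(\fr67,0)\oplus L(\fr67,5)$
are sub VOAs of $\C V^\natural_\R$.
\end{cor}

\end{document}
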